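\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bq}{\bar q}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hl}{\hat\lambda}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
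\newcommand{\sub}[1]{\vskip.4cm\noindent{\bf #1}}

\begin{document}

\title{\bf Variance Asymptotics and Central Limit Theorems for Gaussian Polytopes of Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\em Mathematics Subject Classification.} Primary 60F05, 52A22; Secondary 60D05, 52A23, 52B05}

\begin{abstract}
Take the convex hull of $n$ independent standard Gaussian points in $\R^d$, where $d\le(1-\varepsilon)n$ grows faster than every power of $\log n$. We find the asymptotic variance of the number of facets, with a constant in closed form, and we prove a central limit theorem. The same is done for the faces of every dimension exceeding the Vershik--Sporyshev threshold by $\varepsilon d$. All these face numbers are asymptotically perfectly correlated: each is, to first order, a linear function of one statistic built from the skewness and kurtosis of the sample. When $d$ is proportional to $n$, the limiting variance has a phase transition at the threshold.
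\end{abstract}

\section{Main results}

Let $X_1,\dots,X_n$ be independent standard Gaussian vectors in $\R^d$ and let $K_n$ be their convex hull, which is a.s.\ a simplicial polytope. For $k\in\{1,\dots,d\}$, the number of faces of $K_n$ with $k$ vertices is $f_{k-1}(K_n)$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function on $\R$, and we put $\bPhi:=1-\Phi$.

For fixed $d$ the fluctuations of $f_{k-1}(K_n)$ are well understood. Hug and Reitzner \cite{HR} bounded the variance from above. B\'ar\'any and Vu \cite{BVu} proved a matching lower bound and a central limit theorem. Calka and Yukich \cite{CY} then showed that $(\log n)^{-(d-1)/2}\Var f_{k-1}(K_n)$ has a positive limit.

Much of the interest in $K_n$, however, comes from its role as a generic polytope of {\em high} dimension. It has the combinatorial type of a random projection of a regular simplex \cite{BV}, and its face numbers measure the performance of linear programming in sparse recovery and coding \cite{DT1,DT2}. In these problems $d$ grows with $n$. The mean of $f_{k-1}(K_n)$ is known exactly \cite{AS,BV}, and its high-dimensional asymptotics were worked out in \cite{VS,DT1,DT2,BLR}. The literature appears to contain neither variance asymptotics nor a central limit theorem for $f_{k-1}(K_n)$ when $d$ and $n-d$ both tend to infinity. Theorems \ref{Th1} and \ref{Th2} supply both.

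Put $\de:=d/n$ and $\rho:=k/d$. Define $a=a(\de)>0$ and $b=b(\rho)\ge0$ by
\begin{equation}\label{defab}
\frac{a\,\Phi(a)}{\phi(a)}=\frac{1-\de}{\de},\qquad \frac{b\,\bPhi(b)}{\phi(b)}=1-\rho .
\end{equation}
Both left-hand sides are strictly increasing, so the solutions are unique. Put
\begin{equation}\label{defsig}
\rho_W(\de):=1-\frac{a\,\bPhi(a)}{\phi(a)},\qquad \sigma^2(\de):=\frac{3+2\de}{24(1-\de)^3}.
\end{equation}
The curve $\rho_W$ is the Vershik--Sporyshev, or weak neighborliness, threshold \cite{VS,DT1}. Below it, almost every set of $k$ sample points spans a face. Notice that $\rho>\rho_W(\de)$ if and only if $b<a$.

We let $d$ and $k$ depend on $n$ in such a way that, for some fixed $\varepsilon>0$,
\begin{gather}
\frac{\log d}{\log\log n}\to\infty,\qquad d\le(1-\varepsilon)n,\label{Hd}\\
\rho_W(\de)+\varepsilon\le\rho\le1.\label{Hk}
\end{gather}
The ratios $\de$ and $\rho$ need not converge. Given \eqref{Hd}, the facets $(k=d)$ always satisfy \eqref{Hk} after $\varepsilon$ is decreased.

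\begin{theo}\label{Th1}
Assume \eqref{Hd} and \eqref{Hk}. As $n\to\infty$,
\begin{equation}\label{var}
\Var f_{k-1}(K_n)=\frac{3+2\de}{24(1-\de)^3}\cdot\frac{(a^2-b^2)^2}{n}\,\big(\E f_{k-1}(K_n)\big)^2\,(1+o(1)).
\end{equation}
\end{theo}

In the next two theorems $\mathcal N$ is a standard normal random variable.

\begin{theo}\label{Th2}
Assume \eqref{Hd}, fix $p\ge1$, and let each of $k_1,\dots,k_p$ satisfy \eqref{Hk}. Then
$$
\left(\frac{f_{k_i-1}(K_n)-\E f_{k_i-1}(K_n)}{\sqrt{\Var f_{k_i-1}(K_n)}}\right)_{i\le p}\ \stackrel{\mathcal D}{\longrightarrow}\ (\mathcal N,\dots,\mathcal N).
$$
\end{theo}

Thus one Gaussian variable drives all these face numbers. Theorem \ref{Th4} below identifies it as a function of the sample. In proportional dimension we obtain the scaling limit of the $f$-vector on both sides of the threshold.

\begin{theo}\label{Th3}
Let $d/n\to\de_0\in(0,1)$. The finite-dimensional distributions and the covariances of the process
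$$
\sqrt n\left(\frac{f_{\lceil\rho d\rceil-1}(K_n)}{\E f_{\lceil\rho d\rceil-1}(K_n)}-1\right),\qquad \rho\in(0,1]\setminus\{\rho_W(\de_0)\},
$$
converge to those of $\sigma(\de_0)\big(a(\de_0)^2-b(\rho)^2\big)_+\,\mathcal N$. For $\rho<\rho_W(\de_0)$ its variance is exponentially small in $n$.
\end{theo}

Since $a^2\sim2\log(1/\de)$ and $\rho_W(\de)\to0$ as $\de\to0$, Theorem \ref{Th1} takes a simple form in sublinear dimension.

\begin{coro}
If \eqref{Hd} holds, $d=o(n)$ and $\varepsilon d\le k\le d$, then
$$
\Var f_{k-1}(K_n)=\frac{\log^2(n/d)}{2n}\,\big(\E f_{k-1}(K_n)\big)^2\,(1+o(1)).
$$
\end{coro}

The mechanism is different from the one in \cite{CY}. In fixed dimension the face count is a sum of local scores, and its variance comes from faces which lie close to one another. Here such pairs are negligible. The variance comes from very weak correlations between faces whose normals are almost orthogonal, and these reflect global features of the sample. We do not compute the correlations directly. We show instead that $f_{k-1}(K_n)$ is close in $L^2$ to a polynomial of degree at most $\log^4n$ in the sample. Affine invariance and exchangeability then leave only three polynomials which contribute at order $n^{-1/2}$.

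\vskip.4cm
\noindent{\em Remarks.} (i) {\em An example.} If $n=2d$ then $a\approx0.506$, $\rho_W\approx0.558$ and $\sigma^2=4/3$. The number of facets is exponential in $n$, and its standard deviation is about $0.30\,n^{-1/2}$ times its mean.

\vskip.2cm
\noindent(ii) {\em Theorems \ref{Th1} and \ref{Th2}: related work.} Besides the results in fixed dimension, the closest work is that of Kabluchko \cite{Ka}. He uses Gale duality to obtain non-Gaussian limit laws for face counts of cones spanned by $d+O(1)$ random vectors.

\vskip.2cm
\noindent(iii) {\em Sources of the method.} Lemma \ref{mass} is a pathwise form of the angle-sum identity behind the formula of \cite{AS}. Two-point Kac--Rice estimates indexed by overlaps are familiar from spin glasses \cite{Su}. The idea that a few low-degree statistics explain the fluctuations of an exponentially large count appears in \cite{ALR,Ja}. Expansions of likelihood ratios in invariant polynomials are developed in \cite{KMW}.

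\vskip.2cm
\noindent(iv) {\em Goodman--Pollack model.} By \cite{BV}, Theorems \ref{Th1}--\ref{Th3} also hold for the projection of a regular simplex with $n$ vertices onto a uniformly distributed $d$-dimensional subspace.

\vskip.2cm
\noindent(v) {\em What is not covered.} We do not treat polylogarithmic $d$, the case $n-d=o(n)$, or the critical case $\rho=\rho_W(\de)+o(1)$. Below the threshold we only bound the variance from above.

\vskip.4cm
Section \ref{Sec2} introduces the sample cumulants and states a general result containing Theorems \ref{Th1} and \ref{Th2}. Section \ref{Sec3} writes $f_{k-1}(K_n)$ as the total mass of a random measure and describes a typical point of that measure. Section \ref{Sec4} proves the polynomial approximation and computes the covariances with polynomials. The proofs of the theorems are completed in Section \ref{Sec5}.

\section{Sample cumulants and a general result}\label{Sec2}

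From now on $F:=f_{k-1}(K_n)$, $\ell:=\log n$ and $L:=\ell^2$. Except in Section 5.3 we assume \eqref{Hd} and \eqref{Hk}, and $n$ is large. In particular every fixed power of $\ell$ is $d^{o(1)}$. The letters $c$ and $C$ stand for positive constants depending only on $\varepsilon$, not necessarily the same at each occurrence. The Euclidean norm of a vector or tensor is $|\cdot|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

\sub{2.1. The standardized sample.} Let $X$ be the $n\times d$ matrix with rows $X_i$, let $\1:=(1,\dots,1)\in\R^n$, and put $N:=n-1$. Center the columns of $X$ and let $P$ be the orthogonal projection of $\R^n$ onto their span. The range of $P$ is a uniformly distributed $d$-dimensional subspace of $\1^\perp$. The matrix $nP$ is the Gram matrix of the sample after it has been brought to mean zero and identity covariance. Hence $F$ is a function of $P$.

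\sub{2.2. Harmonic tensors.} For a tensor $T\in(\R^n)^{\otimes2j}$ and a symmetric $n\times n$ matrix $A$ put
$$
T[A]:=\sum_{i_1,\dots,i_{2j}}T_{i_1\dots i_{2j}}A_{i_1i_2}\cdots A_{i_{2j-1}i_{2j}}.
$$

\begin{defn}
The tensor $T$ is {\em harmonic} if its sum over any one index vanishes and the contraction of any two of its indices vanishes. It is {\em exchangeable} if it is invariant under relabelings of $\{1,\dots,n\}$.
\end{defn}

The {\em pattern} of $(i_1,\dots,i_{2j})$ is the partition $\pi$ of the slots $\{1,\dots,2j\}$ according to equal indices, and $|\pi|$ is its number of blocks. An exchangeable tensor is determined by the numbers $T(\pi)$, defined as the sum of all its entries with pattern $\pi$. It is harmonic if and only if, for every $\pi$ and every block of $\pi$ of size one or two,
\begin{equation}\label{merge}
T(\pi)=-\sum_{\pi'}T(\pi'),
\end{equation}
where $\pi'$ runs over the partitions obtained by merging that block with another block.

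Call $\pi$ a {\em core} if all its blocks have size at least three. By \eqref{merge}, an exchangeable harmonic tensor is determined by its values on cores. For a core $\pi$ define $T_\pi$ as follows. If $\pi'$ splits each block $B$ of $\pi$ into $n_B$ blocks, then $T_\pi(\pi'):=\prod_B(-1)^{n_B-1}(n_B-1)!$. If $\pi'$ does not refine $\pi$, then $T_\pi(\pi'):=0$. These tensors satisfy \eqref{merge}, and by triangularity they form a basis of the exchangeable harmonic tensors.

Up to the symmetries of $T[A]$ there are four cores with $1\le j\le3$, namely
$$
\{1234\},\qquad\{135\}\{246\},\qquad\{123\}\{456\},\qquad\{123456\}.
$$
Call the corresponding tensors $T_1,\dots,T_4$. If $A$ is the Gram matrix of $n$ i.i.d.\ vectors whose coordinates have joint cumulants $\mathsf k_{\alpha\beta\dots}$, then the moment-cumulant formula gives
\begin{equation}\label{unb}
\E T_1[A]=\sum_{\alpha,\beta}\mathsf k_{\alpha\alpha\beta\beta},\quad
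\E T_2[A]=\sum_{\alpha,\beta,\gamma}\mathsf k_{\alpha\beta\gamma}^2,\quad
\E T_3[A]=\sum_{\alpha,\beta,\gamma}\mathsf k_{\alpha\alpha\gamma}\mathsf k_{\beta\beta\gamma}.
\end{equation}
Put $\hg_i:=T_i[nP]$. These are $k$-statistics and polykays \cite{Mc} of the standardized sample. The first two are versions of Mardia's kurtosis and skewness \cite{Ma}, and the third is a version of the skewness of M\'ori, Rohatgi and Sz\'ekely \cite{MRS}.

\begin{prop}\label{cum}
Put $\varsigma:=\de(1-\de)$. The variables $\hg_1,\dots,\hg_4$ are centered, and their variances are asymptotic to $8\varsigma^2n$, $12\varsigma^3n$, $8\varsigma^3n$ and $48\varsigma^3n^2$. The variables $\hg_i/\|\hg_i\|_2$ converge jointly, with all moments, to independent standard normal variables.
\end{prop}

\sub{2.3. First-order expansion of the face numbers.} Define
$$
U_n:=\frac{2\hg_2+3\hg_3-3(1-\de)\hg_1}{24\,\de(1-\de)^3\sqrt n}.
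$$
This statistic does not depend on $k$.

\begin{theo}\label{Th4}
Under \eqref{Hd} and \eqref{Hk},
$$
\frac{\sqrt n}{a^2-b^2}\left(\frac{f_{k-1}(K_n)}{\E f_{k-1}(K_n)}-1\right)-U_n\longrightarrow0\quad\text{in }L^2.
$$
\end{theo}

\noindent{\em Remark. Deducing Theorems \ref{Th1} and \ref{Th2}.} By Proposition \ref{cum}, $U_n/\sigma(\de)$ converges in law to $\mathcal N$ and its variance tends to one. Since $1/8\le\sigma^2(\de)\le C$, both theorems follow from Theorem \ref{Th4}.

\section{Marked faces}\label{Sec3}

\noindent{\bf 3.1. A random measure of total mass $F$.} Let $S\subset\{1,\dots,n\}$ have $m\le d$ elements. Let $H_S$ be the space of vectors in $\1^\perp$ supported on $S$, and let $\Pi_S$ be the projection onto $H_S$. The map $\la\mapsto X^T\la$ sends $H_S$ onto the direction space of the simplex spanned by $X_i$, $i\in S$. Denote its Jacobian by $J_S$.

Given $X$, draw a uniform unit vector $u$ orthogonal to this direction space. Independently, draw $\la\in H_S$ so that $X^T\la$ is standard Gaussian in the direction space. Put $x:=Xu$ and let $y$ be the common value of $x_i$, $i\in S$. We call $\om:=(S,u,y,\la)$ a {\em mark}, and we write
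$$
r:=|\la|,\qquad\hl:=\la/r,\qquad W(\la):=\binom{\#\{i:\la_i>0\}}{m-k}.
$$
Weight the law of $\om$ by $2W(\la)\1(x_i<y\text{ for all }i\notin S)$, and sum over all $S$ with $k\le m\le d$ and $d-m$ even. Call the resulting measure $M_X$.

\begin{lemm}\label{mass}
The total mass of $M_X$ is a.s.\ equal to $F$.
\end{lemm}

\pf Identify faces with sets of indices. The probability that $x_i<y$ for all $i\notin S$ is the external angle $\gamma(S)$ of $K_n$ if $S$ is a face, and it is zero otherwise. For $I\subset S$, the probability that $\la_i>0$ for all $i\in S\setminus I$ is the internal angle $\beta(I,S)$. The total mass is therefore $\sum_I2\sum_{S\supset I}\beta(I,S)\gamma(S)$, where $I$ runs over faces with $k$ vertices and $S$ over faces with $d-m$ even. The inner sum adds every other conic intrinsic volume of the tangent cone of $K_n$ at $I$. For a convex cone which is not a subspace, the even and the odd conic intrinsic volumes each add up to $1/2$ \cite[Section 6.5]{SW}. \qed

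Put $\psi_i:=\1_{(-\infty,y)}/\Phi(y)$ for $i\notin S$. For $i\in S$ let $\psi_i$ be the Dirac mass at $y$ divided by $\phi(y)$. Define
\begin{equation}\label{defD}
D_\om(X):=\frac{(d-m)!}{(d-1)!}\,(1+r^2)^{(d+1)/2}\,J_S^2\,e^{-|X^T\la|^2/2}\prod_{i=1}^n\psi_i(x_i).
\end{equation}
Inside an expectation, a Dirac mass means conditioning and multiplying by the density. The Gram determinant of $m-1$ standard Gaussian vectors in $\R^{d-1}$ has mean $(d-1)!/(d-m)!$, and it follows that $\E D_\om(X)=1$.

The sphere from which $u$ is drawn is the zero set of the Gaussian field $u\mapsto\Pi_SXu$ on $\mathbb S^{d-1}$, and the Jacobian of this field on its zero set is $J_S$. The density of $\la$ given $X$ is a constant multiple of $J_Se^{-|X^T\la|^2/2}$. The Kac--Rice formula for integrals over level sets \cite[Chapter 6]{AW} therefore gives, for $g\ge0$,
\begin{equation}\label{KR1}
\E\int g(\om,X)\,M_X(d\om)=\int\E[g(\om,X)D_\om(X)]\,\bM(d\om),
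\end{equation}
where for each $S$
\begin{equation}\label{int}
\bM(d\om)=2\sqrt{\frac m{2\pi}}\,e^{-my^2/2}\Phi(y)^{n-m}\,W(\la)\,\frac{p_m}{(1+r^2)^{(d+1)/2}}\,du\,dy\,d\la .
\end{equation}
Here $du$ is the uniform probability measure and $p_m:=\pi^{-(m-1)/2}\Gamma(\frac{d+1}2)/\Gamma(\frac{d-m+2}2)$. The constant in \eqref{int} is fixed by the fact that the unweighted mark has total mass one.

For $t\in[0,1]$ let $X':=tX+\sqrt{1-t^2}X''$, with $X''$ an independent copy of $X$. Objects attached to a mark $\om'$ of $X'$ carry a prime. On $\{u'\ne\pm u\}$ the two fields are jointly nondegenerate, and the same formula gives
\begin{equation}\label{KR2}
\E[M_X(d\om)M_{X'}(d\om')]=\E[D_\om(X)D_{\om'}(X')]\,\bM(d\om)\bM(d\om').
\end{equation}
As in \eqref{KR1}, a nonnegative function of $X$ and $X'$ may be inserted on both sides.

\sub{3.2. A one-site inequality.} Put
$$
\theta:=b/a,\qquad\kappa:=\rho\,\phi(b)/a,\qquad G_*:=\Phi(a)+\phi(a)/a,\qquad\Lambda:=G_*^n\,\kappa^{-k}\theta^{-(d-k)},
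$$
with $0^0:=1$. From \eqref{defab}, \eqref{Hd} and \eqref{Hk} we get
\begin{equation}\label{par}
c\le a\le2\sqrt\ell,\quad b\le C,\quad\theta\le1-c,\quad c/a\le\kappa\le C/a,\quad G_*\le C,\quad\phi(a)=a\de G_*,\quad\de a^4\le C.
\end{equation}
The threshold enters the proof through the inequality $\theta\le1-c$. For $h,z\in\R$ define
$$
G(h,z):=e^{-(1-\theta^2)z^2/2}\,\Phi(h-\theta z)+e^{-(1-\theta^2)h^2/2}\big(\kappa+\theta\,\Phi(z-\theta h)\big),
$$
and for $h,z\in\R^n$ define
$$
\mathcal E(h,z):=\sum_{i=1}^n\Big(\de\min\big(\ell^{-1},(h_i-a)^2\big)+\min(1,z_i^2)\Big).
$$

\begin{lemm}\label{site}
We have $\binom dk\le e^{-cd/\ell}\Lambda$. For $k\le m\le d$ and all $h,z\in\R^n$,
\begin{multline}\label{chern}
\sum_{|S|=m}\int_{H_S}W(\zeta)\frac{e^{-|\zeta-z|^2/2-\theta\ip\zeta h}}{(2\pi)^{(m-1)/2}}\,d\zeta\ \prod_{i\in S}e^{-h_i^2/2+\theta z_ih_i}\prod_{i\notin S}\int_{-\infty}^{h_i}e^{\theta z_iv}\phi(v)\,dv\\
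\le C\sqrt n\,\theta^{d-m}\Lambda\,e^{-c\mathcal E(h,z)}.
\end{multline}
\end{lemm}

\pf We first show that for $h,z\in\R$
\begin{equation}\label{stab}
G(h,z)\le G_*\exp\big(-c\de\min(\ell^{-1},(h-a)^2)-c\min(1,z^2)\big).
\end{equation}
Since $e^{-(1-\theta^2)z^2/2}\phi(h-\theta z)=e^{-(1-\theta^2)h^2/2}\phi(z-\theta h)$, differentiation gives
\begin{align*}
\partial_zG(h,z)&=-(1-\theta^2)\,z\,e^{-(1-\theta^2)z^2/2}\,\Phi(h-\theta z),\\
\partial_hG(h,0)&=(1-\theta^2)\phi(h)(1-\Psi(h)),\qquad\Psi(h):=\frac{\kappa h+\theta h\bPhi(\theta h)}{\phi(\theta h)}.
\end{align*}
We have $\Psi\le0$ on $(-\infty,0]$ and $\Psi'\ge\kappa$ on $(0,\infty)$. By \eqref{defab}, $\Psi(a)=1$ and $G(a,0)=G_*$. Thus $G(h,z)\le G(h,0)$, and $G(\cdot,0)$ increases up to $a$ and decreases afterwards. For $|h-a|\le\ell^{-1/2}$ we have $\phi(h)\ge c\phi(a)$, so that $|\partial_hG(h,0)|\ge c\de|h-a|$. This gives the first gain in \eqref{stab}. If $h\ge0$, the formula for $\partial_zG$ shows $G(h,z)\le G_*-c\min(1,z^2)$. If $h\le0$, then $G(h,z)\le G(0,0)\le G_*-c$. This gives the second gain, and \eqref{stab} follows.

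Letting $h\to\infty$ in \eqref{stab} with $z=0$ yields $G_*\ge e^{c\de/\ell}$. Also $G_*\ge G(0,0)\ge\kappa+\theta$. Hence $\binom dk\kappa^k\theta^{d-k}\le G_*^d\le e^{-cd/\ell}G_*^n$, which is the first assertion.

To prove \eqref{chern}, use
$$
W(\zeta)\le\kappa^{-k}\theta^{-(m-k)}\prod_{i\in S}\big(\kappa+\theta\1(\zeta_i>0)\big).
$$
The integrand is now a product over $i$. As $\theta\le C\kappa$, each factor is bounded by $C$ times its integral in $\zeta_i$. So the integral over $H_S$ is at most $C\sqrt n$ times the integral over $\R^S$. After that integration, a site $i\notin S$ contributes the first summand of $G(h_i,z_i)$ and a site $i\in S$ contributes the second. Summing over all subsets $S$ gives $\prod_iG(h_i,z_i)$, and we apply \eqref{stab}. \qed

\sub{3.3. The typical mark.} Let $\Q$ be the law of $(\om,X)$ obtained by dividing \eqref{KR1} by $\E F$. Under $\Q$ the law of $X$ has density $F/\E F$. We read off the following from \eqref{defD} and \eqref{int}. Given $m$, the set $S$ is uniform. Given $S$, the variables $u,y,\hl,r$ are independent, and $1/(1+r^2)$ has the beta law with parameters $(d-m+2)/2$ and $(m-1)/2$. In particular
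\begin{equation}\label{rmom}
\E_\Q\big[(1+r^2)\1(r\le e^{n^2})\mid m\big]\le n^C.
\end{equation}
Given $\om$, the $x_i$ with $i\notin S$ are independent standard normal variables conditioned to be less than $y$.

Let $c_0$ be a small constant. Let $\T$ be the set of marks for which at least $c_0d$ indices satisfy $|\hl_i|\ge c_0/\sqrt d$, and
\begin{equation}\label{typ}
d-m\le d^{1/3},\qquad r\ge1,\qquad\max_i|\hl_i|\le d^{-1/4},\qquad|y-a|\le\sqrt{L/d}.
\end{equation}
Put $w:=\sqrt{d+1}\,\la/\sqrt{1+r^2}$. Let $w_*$ have the law $N(-b,1)$ with probability $\rho$, and the same law conditioned to be positive with probability $1-\rho$. By \eqref{defab} the density of $w_*$ has a jump of size $b$ at zero. Integration by parts gives $\E[(w_*+b)g(w_*)]=\E g'(w_*)+bg(0)$, and hence
\begin{equation}\label{wmom}
\E w_*=0,\qquad\E w_*^2=1,\qquad\E w_*^3=-b,\qquad\E w_*^4=3+b^2.
\end{equation}

\begin{lemm}\label{typical}
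(a) $n^{-C}\Lambda\le\E F\le n^C\Lambda$.

\noindent(b) $\Q(\om\notin\T)\le e^{-cL}$. If the last condition in \eqref{typ} is relaxed to $|y-a|\le d^{-1/3}$, the bound improves to $\exp(-cd^{1/3})$.

\noindent(c) Condition on $S$, with $d-m\le d^{1/3}$. Then $\E_\Q|w_i|^p\le(Cp)^{p/2}$ for $1\le p\le\ell^4$. The mixed moments of $(w_i)_{i\in S}$ of any fixed order agree with those of independent copies of $w_*$ up to $O(d^{-c})$.
\end{lemm}

\pf Apply \eqref{chern} with $z=0$ and $h=y\1$. It shows that the density of $(m,y)$ under $\bM$ is at most
\begin{equation}\label{mydens}
n^C\,\theta^{d-m}\Lambda\exp\big(-cd\min(\ell^{-1},(y-a)^2)\big).
\end{equation}
For $|y|>n$ we use instead the trivial bound $C^ne^{-y^2/2}$. This proves the upper bound in (a).

Let $d-m\le d^{1/3}$ and choose a uniform $k$-subset $I$ of $S$. Given $I$, let $\zeta_i$, $i\in S$, be independent, with law $N(-b,1)$ for $i\in I$ and this law conditioned to be positive for $i\notin I$. Their sum has variance of order $d$. By \eqref{defab} its mean is $O(d-m)$. Being log-concave, its density $\pi_m$ satisfies $\pi_m(0)\ge c/\sqrt d$. On $H_S$ we have $\prod_{i\in S}\phi(\zeta_i)=e^{mb^2/2}\prod_{i\in S}\phi(\zeta_i+b)$. Since $W$ depends only on the direction of $\la$, the $\la$-integral in \eqref{int} equals
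$$
\binom mke^{mb^2/2}\,\bPhi(b)^{m-k}\sqrt{2\pi m}\,\pi_m(0).
$$
Moreover $\hl$ has the law of $\zeta/|\zeta|$ conditioned on $\sum\zeta_i=0$. Keeping only $m=d$ and $|y-a|\le1/n$, we get
$$
\E F\ge n^{-C}\Lambda\,\binom nd\binom dk(1-\de)^{n-d}(\de\rho)^k(\de-\de\rho)^{d-k}\ge n^{-C}\Lambda .
$$
The last step holds because a trinomial probability at its mean is at least $n^{-C}$. This proves (a).

The assertions of (b) about $m$ and $y$ now follow from \eqref{mydens}, and the one about $r$ follows from its beta law. Split $S$ into two halves. The sum of the $\zeta_i$ over either half has density at most $C/\sqrt d$. Conditioning on $\sum\zeta_i=0$ therefore multiplies the joint density of either half by at most $C$. Consequently the following facts about independent variables survive the conditioning. Each $\zeta_i$ is subgaussian. With probability $1-e^{-cd}$ we have $|\zeta|^2\le Cd$ and $|\zeta_i|\ge1$ for at least $cd$ indices. Each empirical moment $m^{-1}\sum\zeta_i^j$ of fixed order is within $O(d^{-1/2})$ of $\E w_*^j$ in every fixed $L^p$. The first two facts complete (b) and give the moment bound in (c). The third gives the rest of (c), because the $w_i$ are exchangeable, $\E w_*^2=1$, and $\E_\Q[(1+r^2)^{-1}\mid m]\le Cd^{-2/3}$. \qed

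\section{Properties of the face functional}\label{Sec4}

For two marks define the {\em overlaps}
$$
q:=\ip u{u'},\qquad\tau:=\frac{\ip\la{\la'}}{\sqrt{(1+r^2)(1+r'^2)}},
$$
and put $\bq:=\sqrt{1-q^2}$. Complete $x=Xu$ and $x'=X'u'$ with the columns
$$
v:=X(u'-qu)/\bq,\qquad v':=X'(u-qu')/\bq .
$$
Let $Y$ and $Y'$ be the $n\times(d-2)$ matrices which represent $X$ and $X'$ on $\{u,u'\}^\perp$. They are independent of $(x,v,x',v')$. When $x$ is constant on $S$ we have $|X^T\la|^2=\ip\la v^2+|Y^T\la|^2$, and likewise for $\om'$. Moreover
\begin{equation}\label{bulk}
\E e^{-(|Y^T\la|^2+|Y'^T\la'|^2)/2}=\big((1+r^2)(1+r'^2)(1-t^2\tau^2)\big)^{-(d-2)/2}.
\end{equation}
The law of $(Y,Y')$ weighted by this exponential will be called the {\em tilted law}. Under it the columns are still i.i.d.\ centered Gaussian vectors, with smaller covariance. A standard Gaussian Gram determinant is a product of independent chi-square variables with distinct degrees of freedom. For fixed $p$ its $L^p$ norm therefore exceeds its mean by at most a power of $n$. We use this fact without further mention.

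\sub{4.1. Localization of the overlaps.}

\begin{lemm}\label{loc}
There is a constant $C_1$ such that, with $\T^*:=\T\cap\{r\le n^{C_1}\}$ and $F^*:=M_X(\T^*)$,
\begin{equation}\label{trunc}
\|F-F^*\|_2\le n^{-2}\,\E F,
\end{equation}
and for all $t\in[0,1]$
\begin{equation}\label{far}
\E(M_X\otimes M_{X'})\big\{\om,\om'\in\T^*:\ q^2+\tau^2>L/d\big\}\le e^{-cL}(\E F)^2.
\end{equation}
\end{lemm}

\pf Until the last paragraph we take $t=1$, so that $X'=X$.

\vskip.2cm
\noindent{\em Discarding degenerate pairs.} We discard the pairs with $S=S'$. Their expected mass is at most $2\binom dk\E F$. We also discard the pairs for which $X$ has operator norm above $n^2$, or $r>e^{n^2}$, or $1-|q|<e^{-n^2}$. For fixed $S\ne S'$ and unweighted marks, these events have probability at most $e^{-cn^2}$. This is clear for the first two. For the third, suppose for instance that $i\in S'\setminus S$, and take another $j\in S'$. If the norm of $X$ is at most $n^2$, then $|\ip{X_i-X_j}u|\le Cn^2e^{-n^2/2}$, although $X_i$ is independent of $(X_j,u)$. The weights and the number of pairs $(S,S')$ are at most $C^n$. By Lemmas \ref{site} and \ref{typical}(a), the discarded pairs have expected mass at most $e^{-cd/\ell}(\E F)^2$.

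Say that $x$ is {\em spread} if there are $c_0n$ disjoint pairs $\{i,j\}$ with $|x_i-x_j|\ge1$. Given $\om\in\T$, this fails with $\Q$-probability at most $e^{-cn}$. Let $c_1$ be a small constant. Put $\Omega:=\exp(c_1d\min(\ell^{-1},q^2+\tau^2))$ if $\om\in\T$ and $x$ is spread, and $\Omega:=1$ otherwise. We claim that for every event $\mathcal B$ determined by $(\om,x)$,
\begin{equation}\label{key}
\E\iint_{\rm retained}\1_{\mathcal B}\,\Omega\,(1+r'^2)^{1/4}\,dM_X\,dM_X\le n^C(\E F)^2\,\E_\Q\big[\1_{\mathcal B}(1+r^2)\1(r\le e^{n^2})\big].
\end{equation}

\noindent{\em Integrating out $Y$.} Choose a unit vector $e\in H_S\cap\la^\perp$ such that $v$ is orthogonal to $H_S\cap\{\la,e\}^\perp$. Then $J_S\le|X^T\hl|\,|X^Te|\,J$, where $J$ is the Jacobian of $Y^T$ on $H_S\cap\{\la,e\}^\perp$. Under the tilted law the coordinates of $Y^T\hl$ have variance at most $1/(1+r^2)$. We may assume $|v|,|v'|\le n^2$. By H\"older's inequality the tilted mean of $J_S^2J_{S'}^2$ is at most
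$$
n^C\,\frac{(d-1)!^2}{(d-m)!(d-m')!}\cdot\frac{1+\ip\la v^2}{1+r^2}\cdot\frac{1+\ip{\la'}{v'}^2}{1+r'^2}.
$$

Fix $(\om,x)$ and put $h_i:=(y'-qx_i)/\bq$. Since $x'=qx+\bq v$, the factors $\psi_i'$ impose $v_i=h_i$ on $S'$ and $v_i<h_i$ elsewhere, and they produce a factor $\bq^{-m'}$. The density of $q$ under $du'$ is at most $C\sqrt d\,\bq^{\,d-3}$. Put
$$
j:=d-m',\qquad\Delta:=(1+r'^2)(1-\tau^2)\le1+r'^2,\qquad\chi(s):=(1+s^2)e^{-s^2/2}.
$$
By \eqref{KR2} and \eqref{bulk}, the conditional intensity of the second mark, multiplied by $(1+r'^2)^{1/4}$, is at most
\begin{multline}\label{cond}
n^C(1+r^2)^{1/2}\,\bq^{\,j-3}\,dq\,dy'\ \ p_{m'}W(\la')\Delta^{-(d-1/2)/2}\,d\la'\\
\times\chi(\ip\la v)\,\chi(\ip{\la'}{v'})\prod_{i\in S'}e^{-h_i^2/2}\prod_{i\notin S'}\1(v_i<h_i)\phi(v_i)\,dv_i .
\end{multline}

\noindent{\em Factorizing over the sites.} Completing the square gives
$$
s^2+\alpha^2+|s\la'-\alpha\la|^2=s^2\Delta+(1+r^2)(\alpha-\bar\alpha)^2,\qquad\bar\alpha:=\frac{s\ip\la{\la'}}{1+r^2}.
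$$
Hence $\Delta^{-(d-1/2)/2}$ is a multiple, depending only on $d$, of
$$
(1+r^2)^{1/2}\int_0^\infty\int_\R s^{d-3/2}e^{-(s^2+\alpha^2+|s\la'-\alpha\la|^2)/2}\,d\alpha\,ds .
$$
The region where $s^2\Delta\ge d/2$ and $|\alpha|\ge|\bar\alpha|$ carries at least a quarter of this integral, and we keep only that region. Put $\zeta:=s\la'$ and $z:=\alpha\la$. In \eqref{cond} we may then replace $p_{m'}W(\la')\Delta^{-(d-1/2)/2}d\la'$ by
$$
n^C(1+r^2)^{1/2}\ \frac{s^{j-1/2}e^{-s^2/2}}{2^{j/2}\Gamma(1+j/2)}\,ds\ \ e^{-\alpha^2/2}\,d\alpha\ \ W(\zeta)\frac{e^{-|\zeta-z|^2/2}}{(2\pi)^{(m'-1)/2}}\,d\zeta .
$$
If $\om\in\T$, then $|z|^2\ge d\tau^2/4$ on the region kept, so that $\sum_i\min(1,z_i^2)\ge cd\tau^2$. If $x$ is spread, then $|h_i-h_{i'}|\ge|q|$ for $c_0n$ disjoint pairs, so that $\mathcal E(h,z)\ge cd\min(\ell^{-1},q^2)$. Thus $\Omega\le\exp(Cc_1\mathcal E(h,z))$. For small $c_1$ this is absorbed by the gain in \eqref{chern}.

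For all real $g$ and $A$ we have $\chi(A)\le C(1+g^2)e^{g^2/2+gA}$. Since $v'=(x-qx')/\bq$ and $\ip{\la'}{x'}=0$, we have $\ip\zeta h=-qs\ip{\la'}{v'}$. The choices $g=\theta\alpha$ and $g=\theta qs$ give
$$
\chi(\ip\la v)\chi(\ip{\la'}{v'})\le C(1+\alpha^2)(1+s^2)\,e^{\theta^2(\alpha^2+q^2s^2)/2}\,e^{\theta\ip zv-\theta\ip\zeta h}.
$$
The sum over $S'$ and the integrals over $\zeta$ and $v$ now form the left-hand side of \eqref{chern}. Together with $\Omega$ they contribute at most $n^C\Lambda$.

Since $\theta\le1-c$, the integral over $\alpha$ is bounded. The integral over $s$ is at most $n^C(1-\theta^2q^2)^{-j/2}\le n^C\bq^{\,-j}$. It remains to integrate $\bq^{\,-3}dq\,dy'$. For a retained pair some $|h_i|$ is at most $n^2$, so $y'$ ranges over a set of length at most $2n^3\bq$. The integral of $\bq^{\,-2}$ over $\{1-|q|\ge e^{-n^2}\}$ is at most $Cn^2$. Summing over $m'$ and using Lemma \ref{typical}(a), we obtain \eqref{key}.

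\vskip.2cm
\noindent{\em Conclusion.} Take $\mathcal B=\{\om\notin\T\}$ in \eqref{key}. By \eqref{rmom} and Lemma \ref{typical}(b), $\E[F\,M_X(\T^c)]\le e^{-cL}(\E F)^2$. Next take for $\mathcal B$ the sure event and use the factor $(1+r'^2)^{1/4}$. This gives
$$
\E\big[F\,M_X(r>n^{C_1})\big]\le\big(n^{C-C_1/2}+e^{-cd/\ell}\big)(\E F)^2.
$$
These two bounds prove \eqref{trunc} for large $C_1$.

For small $c_1$, the weight $e^{c_1d/\ell}$ is compensated by the small mass of the discarded pairs and of the pairs with $x$ not spread. Hence
$$
\E\iint_{\T^*\times\T^*}e^{c_1d\min(\ell^{-1},\,q^2+\tau^2)}\,dM_X\,dM_X\le n^C(\E F)^2.
$$
With $p:=\lfloor c_1L/e\rfloor$, the integrand is at least $(c_1d/p)^p(q^2+\tau^2)^p$. The function $(q^2+\tau^2)^p$ is a positive definite kernel on marks. By the Cauchy--Schwarz inequality, its expected integral against $M_X\otimes M_{X'}$ over $\T^*\times\T^*$ is largest when $t=1$. Markov's inequality now bounds the left-hand side of \eqref{far} by $n^Ce^{-p}(\E F)^2$. \qed

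\sub{4.2. Approximation by polynomials.}

\begin{lemm}\label{poly}
There is a polynomial in the entries of $P$, of degree at most $\ell^4/2$, whose $L^2$ distance from $F$ is at most $2n^{-2}\,\E F$.
\end{lemm}

\pf Let $\nu_j$ be the squared norm of the projection of $F^*/\E F$ onto the Hermite polynomials of degree $j$ in $X$. By Mehler's formula,
$$
\mathcal C(t):=\frac{\E[F^*(X)F^*(X')]}{(\E F)^2}=\sum_{j\ge0}\nu_jt^j .
$$
We shall find a constant $\eta\in(0,1/2)$ and a function $\widetilde{\mathcal C}$, analytic on the disc $|t-1|\le\eta$, such that
\begin{equation}\label{ana}
|\widetilde{\mathcal C}|\le e^{CL}\ \text{ on the disc},\qquad|\mathcal C-\widetilde{\mathcal C}|\le e^{-cL}\ \text{ on }[1-\eta,1].
\end{equation}

Assume this for the moment. Let $p:=\lfloor c_2L\rfloor$ with $c_2$ small. Take the $p$-th difference of $s\mapsto\mathcal C(e^{-s})$ at zero with step $\ell^{-3}$, and apply Cauchy's estimate to $\widetilde{\mathcal C}$. We get
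$$
\sum_j\nu_j\big(1-e^{-j/\ell^3}\big)^p\le2^pe^{-cL}+(Cp/\ell^3)^pe^{CL}\le e^{-cL/2}.
$$
For $j>\ell^4$ the coefficient of $\nu_j$ is at least $1/2$. In view of \eqref{trunc}, $F$ is within $2n^{-2}\E F$ of a polynomial in $X$ of degree at most $\ell^4$. Conditioning on $P$ does not increase this distance. Given $P$, the centered matrix has an orthogonally invariant law on the range of $P$, and the sample mean is independent of it. The conditional expectation of a monomial of degree at most $2j$ is therefore a polynomial of degree at most $j$ in $P$; see the beginning of Section 4.3. This proves the lemma, subject to \eqref{ana}.

By \eqref{far} it is enough to consider $\om,\om'\in\T^*$ with $q^2+\tau^2\le L/d$. We study the kernel $\mathcal K_t:=\E[D_\om(X)D_{\om'}(X')]$. It is to be integrated over two marks which are independent with law $\Q$. Call the pair {\em separated} if $|\hl_i|\ge c_0/\sqrt d$ for at least $c_0\varepsilon d/2$ indices $i\in S\setminus S'$, and the same holds with the two marks exchanged. Since $S$ and $S'$ are uniform given their sizes, separation fails with probability at most $e^{-cd}$.

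For a subspace $A\subset\R^n$, let $\Gamma_A(Y)$ be the determinant of the form $YY^T$ restricted to $A$. On the support of $D_\om$ we have
$$
J_S^2=\det\big((YY^T+vv^T)|_{H_S}\big)=\Gamma_{H_S}(Y)+|\Pi_Sv|^2\,\Gamma_{H_S\cap v^\perp}(Y).
$$
The last term is a quadratic form in $v$. By polarization, $J_S^2$ is a sum of $O(n^2)$ terms with bounded coefficients. Each is a monomial of degree at most two in $v$, times some $\Gamma_A(Y)$ with $A$ a fixed subspace of codimension at most one in $H_S$. Thus $\mathcal K_t$ is a sum of $O(n^4)$ products of an expectation over $(Y,Y')$ and an expectation over $(x,v,x',v')$.

\vskip.2cm
\noindent{\em The expectation over $(Y,Y')$.} The right-hand side of \eqref{bulk}, multiplied by the powers of $1+r^2$ and $1+r'^2$ from \eqref{defD}, is analytic and bounded by $e^{CL}$ for $|t|\le2$. It remains to consider the tilted mean of $\Gamma_A(Y)\Gamma_{A'}(Y')$, multiplied by the factorials from \eqref{defD}. For $t\in[0,1]$ this is at most $n^C$, by the Cauchy--Schwarz inequality. We show that for separated pairs it continues analytically to the disc with the same bound.

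Let $\Sigma_{11},\Sigma_{12},\Sigma_{21},\Sigma_{22}$ be the blocks of the tilted covariance of one column, in orthonormal bases of $A$ and $A'$. Then
\begin{equation}\label{gram}
\E_{\rm tilted}\big[\Gamma_A(Y)\Gamma_{A'}(Y')\big]=\sum_j\mathsf c_j\,[s^j]\det\begin{pmatrix}\Sigma_{11}&-s\Sigma_{12}\\ \Sigma_{21}&\Sigma_{22}\end{pmatrix}.
\end{equation}
Here $[s^j]$ extracts a coefficient, the numbers $\mathsf c_j$ depend only on the dimensions, and
$$
\mathsf c_j^2\binom{\dim A}j\binom{\dim A'}j\le\|\Gamma_A\|_2^2\,\|\Gamma_{A'}\|_2^2,
$$
with norms taken under the standard Gaussian law. To see this, note that both sides of \eqref{gram} transform alike under linear changes of the rows. We may therefore assume that $\Sigma_{11}$ and $\Sigma_{22}$ are identities and that $\Sigma_{12}$ is diagonal, with entries $\varrho_i$. A Gram determinant is symmetric in its rows and is a quadratic form in each of them. Its Hoeffding component on a set $B$ of rows is thus of Hermite degree two in each of these rows. So the left-hand side equals $\sum_B\mathsf c_{|B|}\prod_{i\in B}\varrho_i^2$, where $\mathsf c_{|B|}$ is the inner product of the two components. This is \eqref{gram}, and Bessel's inequality gives the bound on $\mathsf c_j$.

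The tilt changes the covariance by a matrix of rank two. By the Woodbury formula, its entries are rational in $t$ with denominator $1-t^2\tau^2$, and they are bounded for $|t|\le2$. Rows orthogonal to $\la$ and $\la'$ are not affected. Apart from a bounded number of dimensions, $A$ is the orthogonal sum of $A_0:=A\cap A'\cap\{\la,\la'\}^\perp$ and a subspace orthogonal to $A'$, $\la$ and $\la'$. The same is true of $A'$. The determinant in \eqref{gram} is therefore $(1+st^2)^{\dim A_0}$ times a polynomial in $s$ of bounded degree with bounded analytic coefficients. For a separated pair, $\dim A_0+C\le(1-c)\min(\dim A,\dim A')$. Hence \eqref{gram} has modulus at most $C\|\Gamma_A\|_2\|\Gamma_{A'}\|_2\sum_j((1-c)|t|^2)^j$ on the disc. This gives the required bound if $\eta$ is small.

\vskip.2cm
\noindent{\em The expectation over $(x,v,x',v')$.} Write $e^{-\ip\la v^2/2}$ as the mean of $e^{\mathrm i\xi\ip\hl v}$ over $\xi\sim N(0,r^2)$, and similarly introduce $\xi'$. For fixed $\xi,\xi'$ the expectation factorizes over the sites. Let $g_i(\varrho,\beta,\beta')$ be the integral of $\psi_i\otimes\psi_i'$ against the bivariate normal density with means $\beta,\beta'$, unit variances and correlation $\varrho$. Then
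\begin{equation}\label{row}
\E\big[\psi_i(x_i)\psi_i'(x_i')e^{\alpha v_i+\alpha'v_i'}\big]=e^{(\alpha^2+\alpha'^2)/2-tq\alpha\alpha'}\,g_i(tq,\,t\bq\alpha',\,t\bq\alpha),
\end{equation}
and we need this at $\alpha=\mathrm i\xi\hl_i$, $\alpha'=\mathrm i\xi'\hl_i'$.

Put $(e_i,\mu_i):=(1,y)$ for $i\in S$ and $(e_i,\mu_i):=(\de,-\phi(y)/\Phi(y))$ for $i\notin S$. Off $S$, the function $\psi_i$ is a constant minus a bounded multiple of $\1_{[y,\infty)}$, and $\bPhi(y)\le C\de$. On the complex polydisc $|\varrho|\le c/a^2$, $|\beta|,|\beta'|\le c/a$, we therefore have
$$
g_i(0,\beta,0)=1+O(e_i),\qquad g_i(\varrho,\beta,\beta')=g_i(0,\beta,0)\,g_i(0,0,\beta')+O(e_ie_i'),
$$
and likewise $g_i(0,0,\beta')=1+O(e_i')$. The error in the second formula vanishes at $\varrho=0$. On a smaller polydisc, Cauchy's estimates give
\begin{equation}\label{logg}
\log g_i=\varrho\mu_i\mu_i'+\beta\mu_i+\beta'\mu_i'+O\big(e_ie_i'a^4|\varrho|^2+e_ia^2|\beta|^2+e_i'a^2|\beta'|^2\big).
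\end{equation}
Put
$$
Z:=\sqrt{L/d}\,|\ip\mu{\mu'}|+\sqrt L\,\big(|\ip\hl{\mu'}|+|\ip{\hl'}\mu|\big)+La^4\sum_{i\in S\cap S'}\big(d^{-1}+\hl_i^2+\hl_i'^2\big).
$$
Let $B\ge1$ be a constant, to be chosen. For $|t|\le2$ and $|\xi|,|\xi'|\le B\sqrt L$, the arguments in \eqref{row} lie in the smaller polydisc, by \eqref{typ}. By \eqref{logg} and $\de a^4\le C$, the product of \eqref{row} over all sites is analytic in $t$ and at most $e^{CB^2(L+Z)}$ in modulus. The monomials in $v$ and $v'$ are obtained by differentiating in $\alpha$ and $\alpha'$ at no more than four sites. By Cauchy's estimate on circles of radius $d^{-1/4}$, this costs a factor $n^C$.

Now let $t\in[0,1]$ and let $\xi,\xi'$ be arbitrary. Taking absolute values bounds the expectation by $n^C\prod_ig_i(tq,0,0)\le e^{C(L+Z)}$, where $C$ does not depend on $B$. For $i\in S\setminus S'$, the law of $v_i$ weighted by $\psi_i\psi_i'$ has density at most $C\phi$. Its characteristic function at $s$ is therefore at most $e^{-c\min(1,s^2)}$ in modulus. For a separated pair with $|\xi|>B\sqrt L$, these sites give an additional factor $e^{-cB^2L}$. The same holds if $|\xi'|>B\sqrt L$.

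\vskip.2cm
\noindent{\em Integration over the marks.} We claim that for each fixed $s>0$ the integral of $e^{sZ}$ over $\T^*\times\T^*$ is at most $e^{C(s)L}$. From \eqref{defab}, \eqref{par} and \eqref{typ} we get
$$
|\mu|^2\le Cda^2,\qquad\Big|\sum_i\mu_i\Big|\le Ca^2\sqrt{dL},\qquad\sum_i\hl_i=0 .
$$
Consider any one of the six terms of $Z$. Given one mark, and the values of $m$ and $y$ for the other, this term is the modulus of a constant plus a sum of numbers $\gamma_i$ over a uniform random subset. In each case the mean is $O(L)$, $\max|\gamma_i|=o(1)$ and $\de\sum\gamma_i^2=O(L)$. Replacing the uniform subset by independent Bernoulli sampling costs a factor at most $n+1$. The claim then follows from independence and H\"older's inequality.

Define $\widetilde{\mathcal C}$ by integrating only over separated pairs in $\T^*\times\T^*$ with $q^2+\tau^2\le L/d$, and only over $|\xi|,|\xi'|\le B\sqrt L$. It is analytic and bounded by $e^{C(B)L}$ on the disc. For $t\in[1-\eta,1]$, the pairs with large overlaps contribute at most $e^{-cL}$ to $\mathcal C(t)$. The pairs which are not separated contribute at most $e^{-cd+CL}$. The large values of $\xi$ or $\xi'$ contribute at most $e^{-cB^2L+CL}$. Taking $B$ large proves \eqref{ana}. \qed

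\sub{4.3. Harmonic polynomials in $P$.} We use the first fundamental theorem for the orthogonal group \cite[Section 5.3]{GW}: an invariant tensor is a linear combination of products of identity matrices, one product for each pairing of the slots. Let $\mathcal H_j$ be the space of variables $T[P]$ with $T$ harmonic of order $2j$. Put
$$
\bP:=\sqrt{n/\varsigma}\,\big(P-(d/N)I_{\1^\perp}\big),
$$
so that $T[P]=(\varsigma/n)^{j/2}T[\bP]$ for harmonic $T$. Let $\Xi$ be a symmetric Gaussian matrix with independent centered entries, of variance $1$ above the diagonal and $2$ on it.

\begin{lemm}\label{harm}
(a) The spaces $\mathcal H_j$ are orthogonal, and $\mathcal H_0+\dots+\mathcal H_j$ contains all polynomials in $P$ of degree at most $j$.

\noindent(b) If $1\le j\le\ell^4/2$, then every element of $\mathcal H_j$ equals $T[P]$ for a harmonic $T$ satisfying $\|T[P]\|_2\ge(Cj)^{-j}(\varsigma/n)^{j/2}|T|$. If the element is invariant under relabeling, then $T$ may be taken exchangeable.

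\noindent(c) For a bounded number of harmonic tensors $T^{(i)}$ of bounded order and bounded norm, $\E\prod_iT^{(i)}[\bP]-\E\prod_iT^{(i)}[\Xi]\to0$.
\end{lemm}

\pf (a) The tensor $\E P^{\otimes(j+j')}$ is orthogonally invariant on $\1^\perp$. If $j\ne j'$, every pairing contracts two slots of the larger harmonic tensor, which proves orthogonality. Any tensor on $\1^\perp$ is a harmonic tensor plus terms containing an identity factor. Such a factor lowers the degree, since $P^2=P$ and $\tr P=d$.

(b) In an orthonormal basis of $\1^\perp$, a $p\times p$ corner $A$ of $P$ has the matrix beta law \cite[Section 3.3]{Mu}. Its density is proportional to
$$
\det(A)^{(d-p-1)/2}\det(I-A)^{(N-d-p-1)/2}.
$$
Let $p\le\ell^4$ and let $\bar A$ be the corresponding corner of $\bP$. By Taylor expansion, the logarithm of its density is a constant minus $|\bar A|^2/4+o(1)$ on $\{|\bar A|\le\ell^{20}\}$. Concavity of this logarithm controls the tail outside that ball. Hence the corners of $\bP$ and $\Xi$ are at total variation distance $o(1)$, and for fixed $p$ all moments converge.

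The Carbery--Wright inequality \cite{CW} states that a Gaussian polynomial $g$ of degree $j$ satisfies $\mathbb P(|g|\le s\|g\|_2)\le Cjs^{1/j}$. Consequently
\begin{equation}\label{lower}
\|T[\bP]\|_2\ge(Cj)^{-j}\|T[\Xi]\|_2
\end{equation}
whenever $T$ lives on a corner of size $2j$. On harmonic tensors, the square of either side of \eqref{lower} has the form $\ip T{\mathsf gT}$, with $\mathsf g$ in the group algebra of the permutations of the $2j$ slots. An inequality between two such forms holds in every orthogonal representation once it holds in the regular one. The regular representation is spanned by the rearrangements of $\mathbf e_1\otimes\dots\otimes\mathbf e_{2j}$, with orthonormal $\mathbf e_i\in\1^\perp$. These tensors are harmonic and live on a corner. So \eqref{lower} holds for all harmonic $T$.

Averaging $T$ over the slot symmetries of $T[A]$ does not change $T[P]$. Neither does averaging over relabelings, if $T[P]$ is invariant. After the first averaging, Wick's formula gives $\|T[\Xi]\|_2^2=2^jj!\,|T|^2$. This proves (b).

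(c) Expand both expectations over pairings. The coefficient of a pairing is a moment of a corner of bounded size, so the two coefficients differ by $o(1)$. The corresponding contraction of $\bigotimes_iT^{(i)}$ vanishes if two slots of the same tensor are paired. Otherwise it is at most $\prod_i|T^{(i)}|$ in modulus, by repeated use of the Cauchy--Schwarz inequality. \qed

\sub{4.4. Covariances with harmonic polynomials.}

\begin{lemm}\label{cov}
(a) If $T$ is exchangeable and harmonic of order $2j$, with $1\le j\le\ell^4/2$, then
$$
|\E_\Q T[P]|\le\ell^{Cj}\,n^{-j}\big(\de\,d^{\lfloor2j/3\rfloor}\big)^{1/2}|T|.
$$
(b) We have $\E_\Q\hg_4=O(\ell^C\de)$ and
$$
\E_\Q\hg_1=-\de\,(a^2-b^2+o(1)),\qquad\E_\Q\hg_i=\de^2(a^2-b^2+o(1))\quad(i=2,3).
$$
\end{lemm}

\pf {\em Passing from $P$ to $XX^T$.} Given $P$, the Gram matrix of the centered sample is Wishart with $N$ degrees of freedom and covariance $P$. Wick's formula writes $\E[T[XX^T]\mid P]$ as a sum over pairings with nonnegative weights. The weights add up to $N(N+2)\cdots(N+2j-2)$, and the pairing which gives $T[P]$ has weight $N^j$. We invert this relation by a Neumann series. Since $F$ is a function of $P$, we get
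\begin{equation}\label{wish}
\E_\Q T[P]=N^{-j}\,\E_\Q\widetilde T[XX^T],
\end{equation}
where $\widetilde T-T$ is a combination of slot permutations of $T$ whose coefficients have total modulus $O(j^2/n)$. Thus $\widetilde T$ is exchangeable and harmonic, and $|\widetilde T|\le2|T|$.

\vskip.2cm
\noindent{\em The moments of $XX^T$.} Condition on $(\om,x)$ under $\Q$. The $d-1$ columns of $X$ in directions orthogonal to $u$ have the law $N(0,\Sigma)^{\otimes(d-1)}$ weighted by $J_S^2$, where $\Sigma:=I-ww^T/(d+1)$. The mean of $J_S^2$ under any column covariance is proportional to the determinant of that covariance on $H_S$. By Jacobi's identity for complementary minors, the conditional mean of $\exp(\frac12\tr\Theta XX^T)$ is therefore
$$
e^{x^T\Theta x/2}\det(I-\Sigma\Theta)^{-(d+1)/2}\det\big(I-(I-\Pi_S)\Theta\big)
$$
for small symmetric $\Theta$. The moment tensors are sums of products of entries of $x$, $\Sigma$ and $I-\Pi_S$. A harmonic tensor annihilates every term containing an identity matrix. We may thus drop the identity from $\Sigma$ and from $I-\Pi_S$, and use the moment tensors generated by
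\begin{equation}\label{gen}
e^{x^T\Theta x/2}\Big(1+\frac{w^T\Theta w}{d+1}\Big)^{-(d+1)/2}\det(I+\Pi_S\Theta).
\end{equation}
For the same reason we may replace each power $x_i^p$ by the Hermite polynomial $\mathrm{He}_p(x_i)$.

An entry of the resulting tensor of order $2j$ is a sum of products of entries of $w$, entries of $\Pi_S$ and Hermite polynomials in the $x_i$. The coefficients have total modulus at most $(Cj)^{Cj}$. By Lemma \ref{typical}(b) we may assume $d-m\le d^{1/3}$ and $|y-a|\le d^{-1/3}$, since the complementary event contributes at most $n^{Cj}\exp(-cd^{1/3})$.

Suppose that the entry has pattern $\pi$. Any given $p$ of its indices lie in $S$ with probability at most $\de^p$. An index $i\notin S$ can occur only through a factor $\mathrm{He}_p(x_i)$ with $p\ge1$. Given $\om$, these factors are independent, with means
$$
-\mathrm{He}_{p-1}(y)\,\phi(y)/\Phi(y)=O(\ell^{Cp}\de).
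$$
So each distinct index yields a factor $\de$. By Lemma \ref{typical}(c), the $\Q$-mean of the entry is at most $\ell^{Cj}\de^{|\pi|}$ in modulus.

By \eqref{merge}, $|\widetilde T(\pi)|\le(2j)^{2j}\max|\widetilde T(\pi^*)|$, the maximum being over the cores $\pi^*$ which are coarser than $\pi$. A core has $1\le|\pi^*|\le2j/3$. By the Cauchy--Schwarz inequality, $|\widetilde T(\pi^*)|\le n^{|\pi^*|/2}|\widetilde T|$. Since $n\de^2=d\de$,
$$
|\widetilde T(\pi)|\,\de^{|\pi|}\le(2j)^{2j}\big(\de\,d^{\lfloor2j/3\rfloor}\big)^{1/2}|\widetilde T|.
$$
Summing over $\pi$ and using \eqref{wish} proves (a). The assertion about $\hg_4$ follows from the same bound on the entries, because the numbers $T_4(\pi)$ are bounded.

\vskip.2cm
\noindent{\em The three leading terms.} Let $j\le3$. In \eqref{gen} replace the middle factor by $e^{-w^T\Theta w/2}$, and replace $\Pi_S$ by the diagonal matrix with entries $s_i:=\1(i\in S)$. Also replace the triples $(s_i,x_i,w_i)$ by independent copies of the following triple $(s,x,w)$. With probability $\de$ it equals $(1,a,w_*)$. Otherwise $s=w=0$, and $x$ is standard normal conditioned to be less than $a$. By Lemma \ref{typical} and the argument just given, these replacements change the mean of an entry with pattern $\pi$ by $O(d^{-c}\de^{|\pi|})$. The tensors $T_2$ and $T_3$, and their slot permutations, charge only patterns with at least two blocks. So these errors, and the passage from $T_i$ to $\widetilde T_i$, are negligible in (b).

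The Taylor coefficients of $\det(I+\mathrm{diag}(s_i)\Theta)^{-\nu/2}$ are polynomials in $\nu$, and we need them at $\nu=-2$. For a positive integer $\nu$, the modified generating function is that of the Gram matrix of independent copies of
$$
R:=(x,\ \mathrm iw,\ \mathrm isg)\in\mathbb C^{2+\nu}.
$$
Here $g$ is an independent standard Gaussian vector in $\R^\nu$, and the scalar product is bilinear. We may therefore evaluate \eqref{unb} for $R$ and then put $\nu=-2$.

By \eqref{defab}, $\E[xp(x)]=\E[(1-s)p'(x)]$ for every polynomial $p$. Hence
$$
\E x=0,\qquad\E x^2=1-\de,\qquad\E x^3=-2\de a,\qquad\E x^4=3(1-\de-\de a^2).
$$
Together with \eqref{wmom}, this shows that $R$ is centered and has covariance matrix $\mathsf C=\mathrm{diag}(1-\de,-\de,\dots,-\de)$. Up to order, its nonzero third cumulants are
$$
\mathsf k_{111}=-2\de a,\qquad\mathsf k_{1\alpha\alpha}=-\de a\quad(2\le\alpha\le2+\nu),\qquad\mathsf k_{222}=\mathrm i\de b .
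$$
Therefore
$$
\sum\mathsf k_{\alpha\beta\gamma}^2=\de^2\big((7+3\nu)a^2-b^2\big),\qquad\sum\mathsf k_{\alpha\alpha\gamma}\mathsf k_{\beta\beta\gamma}=\de^2\big((3+\nu)^2a^2-b^2\big).
$$
At $\nu=-2$ both sums equal $\de^2(a^2-b^2)$. Finally $\sum\mathsf k_{\alpha\alpha\beta\beta}=\E(R\cdot R)^2-(\tr\mathsf C)^2-2\tr\mathsf C^2$, and
$$
\E(R\cdot R)^2=3(1-\de-\de a^2)-2\de a^2+\de(3+b^2)-2\nu\de(a^2-1)+\nu(\nu+2)\de .
$$
At $\nu=-2$ this equals $3-4\de-\de(a^2-b^2)$, while $\tr\mathsf C=1$ and $\tr\mathsf C^2=1-2\de$. So $\sum\mathsf k_{\alpha\alpha\beta\beta}=-\de(a^2-b^2)$, which completes the proof of (b). \qed

\section{Proofs of main results}\label{Sec5}

\noindent{\bf 5.1. Proof of Proposition \ref{cum}.} The $\hg_i$ are centered by Lemma \ref{harm}(a). We have $\hg_i=(\varsigma n)^{j/2}T_i[\bP]$, where $2j$ is the order of $T_i$. By Lemma \ref{harm}(c), applied to the tensors $T_i/|T_i|$, it suffices to study $T_i[\Xi]$.

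As $T_i$ is harmonic, $T_i[\Xi]$ is unchanged when each monomial is replaced by its Wick product. The entries with pattern $\pi$ contribute $O(n^{-|\pi|})$ to $|T_i|^2$, so the core dominates. Up to relative errors which tend to zero in $L^2$, the four variables $T_i[\Xi]$ are therefore
$$
\frac1n\sum_i(\Xi_{ii}^2-2),\quad\frac1{n^2}\sum_{i\ne j}(\Xi_{ij}^3-3\Xi_{ij}),\quad\frac1{n^2}\sum_{i\ne j}\Xi_{ii}\Xi_{ij}\Xi_{jj},\quad\frac1n\sum_i(\Xi_{ii}^3-6\Xi_{ii}).
$$
Their variances are asymptotic to $8/n$, $12/n^2$, $8/n^2$ and $48/n$. The first and the last are uncorrelated sums of i.i.d.\ terms. Given the diagonal of $\Xi$, the middle two are uncorrelated sums of independent terms over $i<j$. After normalization, their conditional variances tend to one and Lyapunov's condition holds in probability. So the normalized variables converge to independent standard normal variables. All moments converge by Gaussian hypercontractivity. \qed

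\sub{5.2. Proof of Theorem \ref{Th4}.} Let $F_j$ be the projection of $F/\E F$ onto $\mathcal H_j$. By Lemmas \ref{poly} and \ref{harm}(a),
$$
\Big\|\frac F{\E F}-1-\sum_{1\le j\le\ell^4/2}F_j\Big\|_2\le2n^{-2}.
$$
Each $F_j$ is invariant under relabeling, and $\|F_j\|_2^2=\E_\Q F_j$. There is no core on two slots, so $F_1=0$. Lemmas \ref{harm}(b) and \ref{cov}(a) give
$$
\|F_j\|_2^2\le\ell^{Cj}\,\de\,d^{\lfloor2j/3\rfloor-j}=\ell^{Cj}\,\de\,d^{-\lceil j/3\rceil}.
$$
By \eqref{Hd}, the sum of these bounds over $j\ge4$ is at most $\ell^C/(nd)=o(1/n)$.

The remaining term $F_2+F_3$ is the projection of $F/\E F$ onto the span of the variables $Z_i:=\hg_i/\|\hg_i\|_2$, $i\le4$. Their covariance matrix tends to the identity. Recall that $a^2-b^2\ge c$. By Proposition \ref{cum} and Lemma \ref{cov}(b),
$$
\frac{\sqrt n}{a^2-b^2}\,\big(\E_\Q Z_i\big)_{i\le4}=\left(-\frac1{\sqrt8\,(1-\de)},\ \sqrt{\frac\de{12(1-\de)^3}},\ \sqrt{\frac\de{8(1-\de)^3}},\ 0\right)+o(1).
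$$
The squared length of the displayed vector is $\sigma^2(\de)$, and the corresponding linear combination of the $Z_i$ differs from $U_n$ by $o(1)$ in $L^2$. This proves Theorem \ref{Th4}, and with it Theorems \ref{Th1} and \ref{Th2}. \qed

\sub{5.3. Proof of Theorem \ref{Th3}.} For $\rho>\rho_W(\de_0)$ we apply Theorem \ref{Th4} and Proposition \ref{cum}. Now let $\rho<\rho_W(\de_0)$ and $k=\lceil\rho d\rceil$. A given set $I$ of $k$ sample points a.s.\ spans a face if the range of $P$ contains a nonzero vector of the cone
$$
\mathcal A:=\{x\in\1^\perp:\ x_i=\textstyle\max_jx_j\text{ for all }i\in I\}.
$$
Let $g$ be standard Gaussian in $\R^n$. Replace $g_i$ by $a$ for $i\in I$ and by $\min(g_i,a)$ for $i\notin I$, and project onto $\1^\perp$. The result lies in $\mathcal A$. The statistical dimension $\mathsf d$ of $\mathcal A$ is $N$ minus the mean squared distance from $\mathcal A$ of a standard Gaussian vector in $\1^\perp$. Hence
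$$
N-\mathsf d\le k(1+a^2)+(n-k)\big((1+a^2)\bPhi(a)-a\phi(a)\big).
$$
The right-hand side is linear in $k$ with slope at least $1/2$. By \eqref{defab} and \eqref{defsig} it equals $d$ at $k=\rho_W(\de)d$. Thus $\mathsf d+d\ge N+cn$, where $c$ now depends on $\de_0$ and $\rho$.

By \cite[Theorem I]{ALMT}, a uniform $d$-dimensional subspace of $\R^N$ meets a convex cone nontrivially with probability at least $1-\eta$ whenever $\mathsf d+d\ge N+\sqrt{8N\log(4/\eta)}$. It follows that $\E F\ge(1-4e^{-cn})\binom nk$. Since $0\le F\le\binom nk$, we get $\Var F\le4e^{-cn}\binom nk^2$, and the proof is complete. \qed

\end{document}
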